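# Semiclassical law for resonance-assisted tunneling at a double resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunneling across a double resonance shows an irregular sequence of peaks and dips as $\hbar$ is varied. It has so far been described by a perturbative sum over exponentially many paths on the action grid. We determine the semiclassical limit of this sum. It factorizes into a smooth envelope, fixed by the action and stability of classical orbits, and a Gaussian-weighted sum of cosecants, which produces the peaks and dips. We prove that the peak positions have Poissonian pair correlations and that the fluctuations about the envelope have a universal Cauchy tail. Destructive interference changes neither the exponent nor the power of $\hbar$ of the typical amplitude. For couplings below a power of $\hbar$, the results hold for the exact eigenstates.

## I. Introduction

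Dynamical tunneling carries probability between regions of phase space that no classical orbit connects [1]. Nonlinear resonances can increase it by orders of magnitude. For one degree of freedom and for 2D maps, this effect is described perturbatively [2, 3] and also semiclassically, by complex orbits [4, 5]. In the semiclassical formulas the peaks come from a sine in the denominator. A recent review is Ref. [6].

Less is known in higher dimensions. Semiclassical splittings between pairs of tori were derived by Wilkinson [7] and, for integrable systems, by Creagh [8]. Tunneling near resonance junctions was studied numerically in Ref. [9]. The closest earlier work is that of Firmbach, Fritzsch, Ketzmerick and Bäcker [10], who treated the non-integrable normal form of a double resonance. They expressed the tunneling amplitude as a sum over shortest paths and found numerically that it reproduces a complicated structure of peaks and dips. Their formula has no error estimate, and its behavior as $\hbar\to0$ was not determined. They named a description by classical quantities alone as an open problem, and we know of no later solution.

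The difficulty is that the paths cross the curve of the initial energy. There the denominators change sign, so the sum alternates and has poles that become dense as $\hbar\to0$.

In this paper we solve the problem for the path formula of Ref. [10], for almost every final action in an explicit region beyond the energy curve. The amplitude takes the form

$$
\pm\,\text{const}\cdot\hbar\,e^{-\mathcal S/\hbar}\;\sum_l\frac{(-1)^l g_l}{\sin\pi k_l}.
$$

Here $\mathcal S$ is a classical action, $k_l$ is the position at which row $l$ of the grid meets the energy curve, and the $g_l$ are Gaussian weights spread over about $\hbar^{-1/2}$ rows. We also derive the statistics of this sum and bound the error of the path formula itself.

Cauchy laws for tunneling are known from random-matrix models of chaos-assisted tunneling [11]; see Ref. [12] for the general mechanism. Here the heavy tail has an arithmetic origin. Related questions have been studied for cotangent sums over rotations [13] and for lattice points near circles [14].

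Section II A recalls the single resonance. Section II B constructs the classical orbits, and Sec. II C states the results. They are proved in Secs. II D–II G and checked on a solvable model in Sec. II H. Section III gives a summary and an outlook.

## II. Resonance-assisted tunneling in the semiclassical limit

We consider the normal form

$$
H=H_0(I)+2V_1\cos(r_1\cdot\theta)+2V_2\cos(r_2\cdot\theta),\qquad H_0=\tfrac12(I-I_{\rm res})\cdot M(I-I_{\rm res}),
$$

with $M$ positive definite and independent resonance vectors $r_1,r_2$. As in Ref. [10], a fixed torus $I_0$ is quantizing for every $\hbar$. We write $I=I_0+x_1r_1+x_2r_2$, so that the states coupled to $|I_0\rangle$ form the grid $x=\hbar n$, $n\in\mathbb Z^2$. The energy denominator is

$$
D(x)=H_0(I_0)-H_0(I)=\omega\cdot x-\tfrac12x\cdot Gx ,
$$

where $G_{jk}=r_j\cdot Mr_k$ and $\omega_j=r_j\cdot M(I_{\rm res}-I_0)$. With the energy $E$ measured from $H_0(I_0)$, the eigenvalue equation is

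$$
[E+D(\hbar n)]\psi(n)=\sum_jV_j[\psi(n+e_j)+\psi(n-e_j)].\tag{1}
$$

The prediction of Ref. [10] is $\psi(m)\approx V^mA(m)$, where $V^m=V_1^{m_1}V_2^{m_2}$ and

$$
A(m)=\sum_\gamma\prod_{i=1}^{|m|}\frac1{D(\hbar n_i)}.\tag{2}
$$

The sum runs over the directed paths $\gamma=(0,n_1,\dots,m)$, whose steps are $e_1$ or $e_2$. The tunneling weight in a region $\Lambda$ is $w=\sum_{n\in\Lambda}|\psi(n)|^2$.

Throughout, $t=1/\hbar$, $|n|$ is the $\ell^1$ norm, and $c,C$ are positive constants independent of $\hbar$. Since

$$
D(\hbar n)=\hbar^2(\omega\cdot n)(t-t_n),\qquad t_n=\frac{n\cdot Gn}{2\,\omega\cdot n},\tag{3}
$$

the site $n$ causes a peak at $t=t_n$.

### A. Single resonance

For $m=(k,0)$ there is only one path. With $k_0=2\omega_1t/G_{11}$, the reflection formula for the gamma function gives

$$
A(k,0)=(-1)^k\,\frac{\pi\,(2t^2/G_{11})^k}{k!\,\Gamma(k_0)\,\Gamma(k-k_0+1)}\;\frac1{\sin\pi k_0}.\tag{4}
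$$

For $k>k_0$ this is a smooth envelope times one cosecant, so the peaks are equidistant. We now look for the analogue of Eq. (4) for two resonances.

### B. Classical orbits of the double resonance

We assume $\omega_1,\omega_2>0$ and $G_{12}>0$. With $a_j=2\omega_j/G_{jj}$, let

$$
\mathcal R=(0,a_1)\times(0,a_2),\qquad \mathcal C=\mathcal R\cap\{D=0\},\qquad \mathcal R_-=\mathcal R\cap\{D<0\}.
$$

The set $\mathcal R_-$ is nonempty because $D(a_1,a_2)<0$.

For $b\in\mathcal C$, concavity shows that $D>0$ on the box $[0,b]$, except at $0$ and $b$. It also shows that $\nu=Gb-\omega=-\nabla D(b)$ has positive components. Thus $\mathcal C$ is a decreasing arc $b_1=\mathsf k(b_2)$, which we parametrize by $b_2$.

The functions $D(y)$, $D(b-y)$ and $-D(b+y)$ all have the form

$$
Q(y)=\mu\cdot y\mp\tfrac12y\cdot Gy,\qquad\mu_j>0 .
$$

Let $\Omega_Q$ be the set of $y\ge0$ such that $Q>0$ on $[0,y]\setminus\{0\}$. Consider the flow

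$$
\dot y_j=u_j,\qquad \dot u_j=u_j\,\partial_jQ(y),\qquad u_1+u_2=Q(y).\tag{5}
$$

For $Q=D$ and $u_j=V_je^{ir_j\cdot\theta}$, this is the motion in imaginary time $\tau$ generated by $H_0+u_1+u_2$. The orbits that leave the origin satisfy $u_j\sim c_je^{\mu_j\tau}$ as $\tau\to-\infty$, with $c_j\ge0$.

For the upper sign, the $q_j=\log u_j$ are radial solutions of a Liouville system. Existence and uniqueness of the complete orbits are known in that setting [15]. We also need the absence of caustics, so we give a direct argument. It uses the idea of displacement convexity [16].

**Lemma 1.** *Every $y\in\Omega_Q$ is reached at $\tau=0$ by exactly one orbit leaving the origin, and $(c_1,c_2)$ depends analytically on $y$ and $\mu$. The action*

$$
W(y)=\int_{-\infty}^0\sum_ju_j\log u_j\,d\tau
$$

*satisfies $\partial_jW=\log u_j$. The function $F=\sum_j(y_j\log y_j-y_j)-W$ is analytic up to the axes. So is $J/(y_1y_2)$, which is positive, where $J=\det(\partial y_j/\partial\log c_k)$.*

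*Proof.* The orbits solve

$$
u_j(\tau)=c_j\exp\Big[\mu_j\tau\mp\int_{-\infty}^\tau(Gy)_j\Big],\qquad y_j(\tau)=\int_{-\infty}^\tau u_j .
$$

For small $c_j$, contraction gives a unique analytic solution, which the flow extends. The ratios $y_j/c_j$ and $u_j/c_j$ are analytic and positive.

The orbits stay in $\Omega_Q$. This is clear for the lower sign. For the upper sign, $G_{12}>0$ gives $\frac d{d\tau}Q(y_je_j)\ge\dot u_j$, and hence $Q(y_je_j)\ge u_j$. Together with $Q(y)=u_1+u_2$ and concavity, this proves the claim.

Next we show that the map $(c_1,c_2)\mapsto y(0)$ has an invertible derivative. On the axes the derivative is triangular with positive diagonal. Off the axes, consider a variation of the orbit. For the lower sign,

$$
\frac d{d\tau}(\delta q\cdot\delta y)=\sum_ju_j\,\delta q_j^2+\delta y\cdot G\,\delta y ,
$$

so $\delta y(0)=0$ forces the variation to vanish.

For the upper sign, put $\lambda_j=\delta y_j/u_j$. Then $\delta q_j=\dot\lambda_j+\lambda_j\dot q_j$. From $\delta\dot q=-G\delta y$ and $\ddot q=-Gu$ we obtain

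$$
\frac d{d\tau}(u_1\dot\lambda_1)=-\frac d{d\tau}(u_2\dot\lambda_2)=G_{12}u_1u_2(\lambda_1-\lambda_2).
$$

Both $\lambda_j$ and $\dot\lambda_j$ are bounded as $\tau\to-\infty$. Integration by parts therefore gives

$$
\delta q\cdot\delta y-\sum_j\frac{\partial_jQ}{u_j}\,\delta y_j^2=\sum_ju_j\lambda_j\dot\lambda_j=\int_{-\infty}^\tau\Big[\sum_ju_j\dot\lambda_j^2+G_{12}u_1u_2(\lambda_1-\lambda_2)^2\Big].\tag{6}
$$

The right side is positive unless $\lambda_1=\lambda_2$ is constant. Again $\delta y(0)=0$ forces the variation to vanish.

The map is also proper. An orbit ending in a compact subset of $\Omega_Q$ satisfies $d|y|/d\tau=Q\ge c|y|$, so it spends a bounded time outside a fixed neighborhood of the origin. A proper local homeomorphism onto the connected set $\Omega_Q$ is a covering. The origin has one preimage, so the map is bijective.

Finally, the form $\sum dq_j\wedge dy_j$ is conserved and tends to zero as $\tau\to-\infty$. Hence $q=\nabla W$, and $\partial_jF=\log(y_j/u_j)$ is analytic. ∎

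**Across the junction.** Fix $b\in\mathcal C$. Let $W,J$ belong to $Q=D$, and let $\tilde W,\tilde J$ belong to $Q=D(b-\cdot)$. On the segment $\{y\in[0,b]:|y|=|b|/2\}$, parametrized by $y_2$, define

$$
U(y)=W(y)+\tilde W(b-y).
$$

The logarithmic terms make $U$ decrease on moving inward from either end.

At a critical point we have $u_1/u_2=\tilde u_1/\tilde u_2$, and both pairs sum to $D(y)$. Hence $u=\tilde u$, and the two pieces join into an orbit from $0$ to $b$. Now add Eq. (6) for the two pieces, with $\delta y=(-1,1)$. The terms containing $\partial_jQ$ cancel, so $U''>0$ at every critical point. There is therefore exactly one critical point, a nondegenerate minimum. At this point we set

$$
S(b)=U(y),\qquad Z(b)=\frac{D(y)}{\sqrt{J\tilde J\,U''}}.\tag{7}
$$

Both functions are analytic on $\mathcal C$, and $S$ is the action of the whole orbit.

**Beyond the energy curve.** Let $W_b,J_b$ belong to $Q=-D(b+\cdot)$. For $x\in\mathcal R_-$ define

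$$
\Phi(b,x)=S(b)+W_b(x-b),\qquad \mathcal S(x)=\min_{b\in\mathcal C,\ b\le x}\Phi(b,x).\tag{8}
$$

We call $x$ *regular* if the minimizer $b$ is unique and $\Phi''=\partial^2\Phi/\partial b_2^2>0$ there. A regular point is *generic* if, in addition, $b_1/b_2$ is irrational and $\nu$ is Diophantine. The latter means that $|\nu\cdot h|\ge c|h|^{-C}$ for all $h\in\mathbb Z^2\setminus\{0\}$.

**Lemma 2.** *The function $\mathcal S$ is locally Lipschitz. The regular points form an open set, and almost every $x\in\mathcal R_-$ is generic.*

*Proof.* The terms $y_j\log y_j$ in $W_b$ keep the minimizers away from the ends of their range. Locally, $\mathcal S$ is therefore a minimum of uniformly smooth functions, and so it is semiconcave. It follows that $\mathcal S$ is locally Lipschitz and, by Alexandrov's theorem, has a second-order Taylor expansion at almost every $x$.

At such a point every minimizer satisfies $\log u=\nabla_x\Phi=\nabla\mathcal S$. The outer orbits of all $b$ solve the same equations, $\dot x=u$ and $\dot u_j=-u_j\partial_jD(x)$. Thus $(x,u)$ determines $b$, and the minimizer is unique.

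Moreover, $\Phi_{bx}:=\partial_{b_2}\nabla_x\Phi\ne0$. Otherwise the variation of the orbit with $b_2$ would vanish at $\tau=0$, and hence identically, although its starting point moves.

Suppose that $\Phi''=0$. Evaluate $\Phi$ at $b_2+\eta$ and $x+\delta$, with $\delta=-\kappa\eta\Phi_{bx}$. For every small $\kappa>0$ this gives

$$
\mathcal S(x+\delta)-\mathcal S(x)-\nabla\mathcal S\cdot\delta\le(C-\kappa^{-1})|\delta|^2+O(|\eta|^3),
$$

which contradicts the Taylor expansion. Hence $x$ is regular.

The implicit function theorem shows that the regular set is open and that $\nabla b_2(x)=-\Phi_{bx}/\Phi''\neq0$ on it. Both $b_1/b_2$ and $\nu_1/\nu_2$ have nonzero derivatives along $\mathcal C$. The non-generic regular points therefore form a null set. ∎

### C. Tunneling amplitude and weight

We call $t$ *nonresonant* if $|D(\hbar n)|\ge\hbar^5$ for all $n\in\mathbb Z^2\setminus\{0\}$. This excludes only a set of measure $O(1)$ from $[T,2T]$. Indeed, a violation requires $|n|\le CT$ and $|\omega\cdot n|\ge c/T$, and each such $n$ removes an interval of length $O(T^{-2})$.

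For a regular point $x$ with minimizer $b$, define

$$
g(\xi)=\sqrt{\frac{\Phi''}{2\pi}}\,e^{-\Phi''\xi^2/2},\qquad g_l=\frac1{\sqrt t}\,g\Big(\frac{l-tb_2}{\sqrt t}\Big),\qquad k_l=t\,\mathsf k(l/t),
$$

$$
\Xi(t)=\sum_l\frac{(-1)^lg_l}{\sin\pi k_l},\qquad \Xi_{\rm abs}(t)=\sum_l\frac{g_l}{|\sin\pi k_l|}.\tag{9}
$$

Both sums run over the integers with $|l-tb_2|\le\sqrt t\log t$.

**Theorem 1 (amplitude).** *Let $x$ be regular, let $|m-tx|\le C$, and let $t$ be nonresonant. Then*

$$
A(m)=(-1)^{|m|}\,\mathcal A\,\Big[\Xi(t)+O\big(t^{-1/2}\log^5t\big)\,\Xi_{\rm abs}(t)\Big],\tag{10}
$$

*with the envelope*

$$
\mathcal A=\frac{\hbar\,Z(b)}{4\pi\nu_1\sqrt{J_b(x-b)\,\Phi''}}\;e^{-\mathcal S(\hbar m)/\hbar}.\tag{11}
$$

*The estimate is uniform on compact sets of regular points.*

To describe the peaks, let $e=(-\nu_2/\nu_1,1)$ be the tangent of $\mathcal C$ at $b$. Write each site $n\in\mathbb N^2$ as $n=\sigma b+\eta e$, and put

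$$
z_n=\sqrt t\,(t_n-t),\qquad \xi_n=\frac{\eta}{\sqrt{t_n}},\qquad \varrho=\frac{\nu\cdot b}{\nu_1}=\frac{\omega\cdot b}{\nu_1}.
$$

For bounded $\xi_n$, the residue of $\Xi$ at $t_n$ is asymptotically $(-1)^{|n|}g(\xi_n)/(\pi\varrho\sqrt t)$. The width of a peak is thus a Gaussian function of the distance of its site from the classical ray $\mathbb R_+b$. Between neighboring peaks with the same parity of $|n|$, the amplitude must vanish, which produces a dip.

**Theorem 2 (statistics).** *Let $x$ be generic, and let $t$ be uniformly distributed on $[T,2T]$.*

*(a) As $T\to\infty$, the one- and two-point correlations of the points $(z_n,\xi_n)$ converge to those of a Poisson process of intensity $\varrho$ in the plane.*

*(b) The tail is that of the standard Cauchy distribution:*

$$
\lim_{s\to\infty}\limsup_{T\to\infty}\Big|\,s\operatorname{Prob}(|\Xi|>s)-\frac2\pi\Big|=0 .
$$

*(c) Small values are rare:*

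$$
\lim_{s\to0}\limsup_{T\to\infty}\operatorname{Prob}(|\Xi|<s)=0 .
$$

On nonresonant $t$ we have $|\sin\pi k_l|\ge ct^{-4}$, so the mean of $\Xi_{\rm abs}$ there is $O(\log T)$. By part (c), the *relative* error in Eq. (10) therefore tends to zero in probability.

For the exact eigenstates, let $V_j=v_jV$ with fixed $v_j>0$. Let $\Lambda_0$ consist of the sites of $\Lambda$ with the smallest value $n_\Lambda$ of $|n|$. We assume that $\hbar\Lambda_0$ stays in a fixed compact subset of $\mathcal R_-$, and that every $n\in\Lambda$ lies within distance $C(|n|-n_\Lambda)$ of $\Lambda_0$.

**Theorem 3 (exact eigenstates).** *There is an $N$ with the following property. For small $\hbar$, nonresonant $t$ and $0<V\le\hbar^N$, the normalized eigenstate that continues $|I_0\rangle$ satisfies*

$$
\Big|\sqrt w-\Big(\sum_{m\in\Lambda_0}V^{2m}A(m)^2\Big)^{1/2}\Big|\le\hbar^2\max_{m\in\Lambda_0}V^me^{-\mathcal S(\hbar m)/\hbar}.\tag{12}
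$$

The theorems combine as follows, with convergence in probability.

1. For a quadrant $\Lambda=m+\mathbb N^2$ at a generic $x$,
$$
w=(V^m\mathcal A\,\Xi)^2\,[1+o(1)].
$$
In the limit of Theorem 2(b), the weight exceeds $s$ times its envelope with probability $\frac2\pi s^{-1/2}$.

2. Suppose that $\hbar\Lambda_0$ fills a segment of the line $|x|=L$, up to $O(\hbar)$. For almost every $L$,
$$
\hbar\log\big(w/V^{2n_\Lambda}\big)\to-2\min\Big[\mathcal S(x)-\sum_jx_j\log v_j\Big],
$$
with the minimum taken over the segment.

In the second statement, the upper bound follows from Eqs. (12) and (19) below. For the lower bound, apply the three theorems to a single generic site near the minimum. Such sites exist by Lemma 2 and Fubini's theorem.

The model of Ref. [10] satisfies our assumptions. It has $\omega=(1,2)$, $G_{11}=G_{12}=1$, $G_{22}=2$ and $a_1=a_2=2$, with $x=(I_1-I_2,I_2)$. In this case

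$$
\Xi(t)=\sum_l\frac{g_l}{\sin\pi\big(t+\sqrt{t^2+2tl-l^2}\,\big)} .
$$

Theorem 3 applies to the region $\Lambda$ used there once it is cut off at any height $1<I_2<2$.

### D. Path sums of one sign

Let $A_Q$ denote the sum (2) with $D$ replaced by $Q$.

**Lemma 3.** *Uniformly for $y=\hbar m$ in compact subsets of $\Omega_Q$,*

$$
A_Q(m)=\frac{\hbar^{-|m|}}{m_1!\,m_2!}\,\alpha(y)\,e^{F(y)/\hbar}\,[1+O(\hbar)],\qquad\alpha=\sqrt{y_1y_2/J}.
$$

*In particular, $A_Q\le Ce^{-W/\hbar}$. Away from the axes,*

$$
A_Q(m)=\frac{\hbar}{2\pi\sqrt J}\,e^{-W(y)/\hbar}\,[1+O(\hbar)].\tag{13}
$$

*Proof.* The function $B=\hbar^{|m|}m_1!\,m_2!\,A_Q$ solves

$$
Q(y)B(m)=\sum_jy_jB(m-e_j),\qquad B(0)=1 .
$$

For $B_0=\alpha e^{F/\hbar}$, Taylor expansion gives

$$
\frac{y_jB_0(m-e_j)}{B_0(m)}=u_j\Big[1+\hbar\big(\tfrac12\partial_j^2F-\partial_j\log\alpha\big)+O(\hbar^2)\Big].
$$

Liouville's formula states that

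$$
\frac d{d\tau}\log J=\operatorname{div}u=\sum_j\Big(\frac{u_j}{y_j}-u_j\,\partial_j^2F\Big).
$$

Hence the terms of order $\hbar$ cancel in the sum over $j$. Thus $B/B_0$ at $m$ is a combination of its values at $m-e_j$, with nonnegative weights whose sum is $1+O(\hbar^2)$. Since $B_0(0)=1$ and there are $O(1/\hbar)$ steps, $B/B_0=1+O(\hbar)$. Stirling's formula gives the remaining claims. ∎

Now let $b=\hbar n\in\mathcal C$. Let $X(n)$ be the sum over paths from $0$ to $n$ with the singular last factor omitted. Splitting each path in the middle gives

$$
X(n)=\sum_{|n'|=\lfloor|n|/2\rfloor}A_D(n')\,D(\hbar n')\,A_{D(b-\cdot)}(n-n').
$$

All terms are positive. Lemma 3 and Laplace's method at the minimum of $U$ yield

$$
X(n)=\Big(\frac\hbar{2\pi}\Big)^{3/2}Z(b)\,e^{-S(b)/\hbar}\,[1+O(\hbar)],\tag{14}
$$

uniformly on compact parts of $\mathcal C$.

### E. Crossing the energy curve

We now prove Theorem 1. The idea is that the sum (2) alternates, while each of its residues is a sum of terms of one sign.

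By Eq. (3), $A(m)=t^{2|m|}\mathsf A(t)$, where

$$
\mathsf A(t')=\sum_\gamma\Pi_\gamma(t'),\qquad\Pi_\gamma(t')=\prod_i\frac1{(\omega\cdot n_i)(t'-t_{n_i})}.
$$

We keep $m$ fixed and treat $t'$ as a complex variable.

**Residues.** The function $y\cdot Gy/(2\omega\cdot y)$ is homogeneous of degree one. On $\mathcal C$ it equals $1$ and has the gradient $\nu/(\omega\cdot b)$.

Fix a small $\delta>0$, and consider the sites $n\in[0,m]$ with $|t_n-t|\le\delta t$. For these, $b_n=n/t_n$ lies in a compact part of $\mathcal C$, and every step increases $t_n$ by an amount between $c$ and $C$. Each path therefore crosses this range once, monotonically, and its poles there are simple.

At $\hbar=1/t_n$, a path through $n$ has $D>0$ before $n$ and $D<0$ after $n$. All such paths contribute to the residue with the sign $(-1)^{|m|-|n|}$. Their total is

$$
R_n=(-1)^{|m|-|n|}\,\frac{t_n^{2-2|m|}}{\omega\cdot n}\,X(n)\,A_{-D(b_n+\cdot)}(m-n),
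$$

where the last two factors are evaluated at $\hbar=1/t_n$. Lemma 3 and Eq. (14) give

$$
|R_n|\le Ct_n^{-2|m|}e^{-t_n\Phi(b_n,m/t_n)}.\tag{15}
$$

If $b_n$ stays away from the ends of its range, they give more precisely

$$
|R_n|=\frac{t_n^{-2|m|-3/2}\,Z(b_n)}{(2\pi)^{5/2}\,(\omega\cdot b_n)\sqrt{J_{b_n}}}\;e^{-t_n\Phi(b_n,m/t_n)}\,[1+O(\hbar)].\tag{16}
$$

**Bound off the poles.** Put $d=\log^3t$, and let $t'$ be real with $|t'-t|\le2d$. For a given path, let $i_0$ label the pole nearest to $t'$. By the monotone crossing,

$$
|t'-t_{n_{i_0}}|\le C,\qquad|t'-t_{n_i}|\ge c\,|i-i_0|\quad(i\ne i_0).\tag{17}
$$

Replacing $t'$ by $t_{n_{i_0}}$ in all factors with $i\neq i_0$ therefore costs at most

$$
\prod_{i\ne i_0}\Big(1+\frac C{|i-i_0|}\Big)\le t^{C'} .
$$

Now move $t'$ to $t'+iy$, with $|y|\le d$. No factor increases in modulus, and each factor with $1\le|i-i_0|\le|y|$ decreases by a fixed ratio. We sum over paths and use the common sign of the residues:

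$$
\sum_\gamma|\Pi_\gamma(t'+iy)|\le t^Ce^{-c|y|}\sum_{|t_n-t'|\le C}\frac{|R_n|}{|t'+iy-t_n|}.\tag{18}
$$

Let $\bar A$ denote the sum (2) with $|D|$ in place of $D$. For nonresonant $t$ we have $|t-t_n|\ge ct^{-4}$. Equations (15) and (18) and the Lipschitz continuity of $\mathcal S$ then give

$$
\bar A(m)\le\hbar^{-C}e^{-\mathcal S(\hbar m)/\hbar}.\tag{19}
$$

This bound holds on compact subsets of $\mathcal R_-$ and does not require regularity.

**Localization to nearby poles.** We first take $x=\hbar m$. Write $t_n=t(1+\varepsilon)$ and

$$
t_n^{-2|m|}e^{-t_n\Phi(b_n,m/t_n)}=t^{-2|m|}e^{-t\varphi(\varepsilon,b_n)},
$$

where

$$
\varphi(\varepsilon,b')=(1+\varepsilon)\,\Phi\Big(b',\frac x{1+\varepsilon}\Big)+2|x|\log(1+\varepsilon).
$$

Put $p=\partial_\varepsilon\varphi(0,b)$ and $\beta=b_2'-b_2$. Since $x$ is regular,

$$
\varphi-p\varepsilon=\mathcal S+\tfrac12\Phi''\beta^2+O\big(|\beta|^3+|\varepsilon\beta|+\varepsilon^2\big)\tag{20}
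$$

near $\beta=0$. For small $\varepsilon$ and all admissible $b'$, we also have

$$
\varphi-p\varepsilon\ge\mathcal S+c\beta^2-C\varepsilon^2.\tag{21}
$$

Introduce the kernel

$$
\mathcal K(t')=\exp\Big[p(t'-t)-\frac{(t'-t)^2}{\log^4t}\Big].
$$

We integrate $\mathsf A(t')\mathcal K(t')/(t'-t)$ around a rectangle. Its horizontal sides are $\operatorname{Im}t'=\pm d/2$. Its vertical sides lie at a distance between $d$ and $d+1$ from $t$. There are $O(t^2)$ poles, so these sides can be placed at least $t^{-3}$ away from all of them.

On the vertical sides, the Gaussian in $\mathcal K$ is at most $e^{-\frac34\log^2t}$. On the horizontal sides it is at most $e^{\frac14\log^2t}$, while Eq. (18) supplies a factor $e^{-c\log^3t}$. Using Eqs. (15) and (21), we obtain

$$
A(m)=t^{2|m|}\sum_n\frac{R_n\,\mathcal K(t_n)}{t-t_n}+O\big(e^{-t\mathcal S-c\log^2t}\big),
$$

where the sum runs over the enclosed poles.

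**Summation along rows.** Write $n=(k,l)$. By Eq. (21) and nonresonance, the rows with $|l-tb_2|>\sqrt t\log t$ can be absorbed in the error term. In the remaining rows,

$$
t-t_n=\frac{k_l-k}{\varrho}\,\big[1+O(t^{-1/2}\log t)\big].
$$

By Eqs. (16) and (20), each term then equals

$$
(-1)^{|m|}\,\mathcal A\,(-1)^lg_l\;\frac{(-1)^k}{\pi(k_l-k)}\,\exp\Big[-\frac{(k_l-k)^2}{\varrho^2\log^4t}\Big],
$$

up to a relative error $O(t^{-1/2}\log^4t)$. Here we used $\varrho/(\omega\cdot b)=1/\nu_1$.

The same contour argument, applied to $1/\sin\pi z$, shows that the sum over $k$ of the last two factors is

$$
\frac1{\sin\pi k_l}+O\big(e^{-c\log^2t}\big).
$$

The corresponding sum of absolute values is $O(\log t/|\sin\pi k_l|)$. This proves Eq. (10) for $x=\hbar m$. Shifting $x$ by $O(\hbar)$ changes $g_l$ and the prefactor only within the stated error. ∎

### F. Statistics of the peaks

We now prove Theorem 2.

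**Part (a).** In the coordinates $n=\sigma b+\eta e$, the area element is $\varrho\,d\sigma\,d\eta$. Since $\nu\cdot e=0$, we have exactly

$$
t_n=\sigma+\frac{e\cdot Ge}{2\,\omega\cdot n}\,\eta^2 .
$$

The one-point correlation follows by counting sites in the tube $T\le\sigma\le2T$, $|\eta|\le C\sqrt T$. Its area is of order $T^{3/2}$ and its perimeter is of order $T$.

For the two-point correlation we must show that, for smooth compactly supported $\Psi$,

$$
\frac1T\sum_{T\le t_n\le2T}\ \sum_{h\ne0}t_n^{-1/2}\,\Psi(\Delta,\xi_n,\xi_{n+h})\to\varrho^2\!\int\Psi,\qquad\Delta=\sqrt{t_n}\,(t_{n+h}-t_n).\tag{22}
$$

Write $h=\sigma'b+\eta'e$ and $\chi=e\cdot Ge/(2\omega\cdot b)>0$. On the support of the summand,

$$
\begin{gathered}
t_{n+h}-t_n=\sigma'+\chi\,\frac{2\eta\eta'+\eta'^2}{\sigma}+O(T^{-1/2}),\qquad|\sigma'|\le\frac{C|h|}{\sqrt T},\\
\partial_\eta\Delta=\frac{2\chi\eta'}{\sqrt\sigma}\,[1+o(1)],\qquad\partial_\sigma\Delta=O(|h|/T).
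\end{gathered}
$$

For fixed $h$, the sites $n$ therefore lie in a strip of length $O(T)$ and width $O(\sqrt T/|h|)$. Their contribution to Eq. (22) is $O(1/|h|)$.

*Short vectors, $|h|\le\epsilon\sqrt T$.* These lie in the cone $|\sigma'|\le C|h|/\sqrt T$. By the Diophantine condition, primitive vectors in this cone have length at least $T^c$. The number of them with length at most $Y$ is $O(1+Y^2/\sqrt T)$, because consecutive directions span disjoint triangles of area at least $\frac12$. Including their multiples and summing over dyadic $Y\in[T^c,\epsilon\sqrt T]$ gives

$$
\sum\frac1{|h|}\le C\sum_Y\Big(\frac1Y+\frac Y{\sqrt T}\Big)\Big(1+\log\frac{\epsilon\sqrt T}Y\Big)=O(\epsilon)+o(1).
$$

The corresponding part of $\int\Psi$ is also $O(\epsilon)$. We remove both parts by a smooth cutoff in $\eta'/\sqrt T$.

*Long vectors.* We use the following fact. Let $f$ and its gradient be bounded, and let $f$ be supported in a strip of bounded width and of length $\ell\to\infty$. If the derivative of $f$ along a fixed irrational direction is $o(1)$, then

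$$
\sum_nf(n)=\int f+o(\ell).
$$

Indeed, the periodic functions $\ell^{-1}\sum_nf(n+\cdot)$ are equicontinuous. Every limit of them is invariant under an irrational flow, and hence constant. Cutting the strip sharply at its ends affects only $O(1)$ sites.

Apply this fact to the sum over $n$, with the direction $b$. It holds uniformly for the $O(\sqrt T)$ remaining vectors $h$. The integral over $\eta$ equals

$$
\frac{\sqrt\sigma}{2\chi|\eta'|}\int\Psi\Big(z,\xi,\xi+\frac{\eta'}{\sqrt\sigma}\Big)dz+o(1),\qquad\xi=-\frac{\sqrt\sigma\,(\sigma'+\chi\eta'^2/\sigma)}{2\chi\eta'} .
$$

The leading term is a smooth function of $(\sigma',\eta'/\sqrt T)$ with compact support. We can therefore apply the same fact to the sum over $h$, with the direction $e$. Changing the variable $\sigma'$ to $\xi$ cancels the prefactor and yields $\varrho^2\int\Psi$. Letting $\epsilon\to0$ proves Eq. (22).

**Local form of $\Xi$.** Divide $[T,2T]$ into unit intervals $\mathcal I$ with centers $t_0$. On each interval we use the set of rows belonging to $t_0$, which changes $\Xi$ by $o(1)$ for nonresonant $t$. Subtracting the poles with $|t_n-t_0|\le2$ from each cosecant gives

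$$
\Xi(t')=f_{\mathcal I}(t')+O(1),\qquad f_{\mathcal I}(t')=\sum_n\frac{c_n}{t'-t_n}.
$$

The remainder is holomorphic and uniformly bounded for $|t'-t_0|\le1$. The residues are real, with

$$
\sqrt t\,|c_n|=\frac{g(\xi_n)}{\pi\varrho}\,[1+o(1)].
$$

Thus $\sum|c_n|\le C$. The poles with $|\xi_n|>R$ contribute at most $C\delta_R+o(1)$ to this sum, where $\delta_R=\int_{|\xi|>R}g$.

We shall use the weak-type inequality of Boole and Kolmogorov [17]. For real $c_n,t_n$ and $y\ge0$, it states that

$$
\operatorname{meas}\Big\{t\in\mathbb R:\Big|\sum_n\frac{c_n}{t+iy-t_n}\Big|>s\Big\}\le\frac Cs\sum_n|c_n|.\tag{23}
$$

**Part (b).** Fix $\epsilon$ and $R$. All probabilities below are understood in the limit $T\to\infty$. By Eq. (23), the poles with $|\xi_n|>R$ contribute more than $\epsilon s$ with probability at most $C\delta_R/(\epsilon s)$. We divide the other poles into three groups.

*Poles with $|z_n|>1$.* Let $f^R_{\mathcal I}$ be the part of $f_{\mathcal I}$ with $|\xi_n|\le R$, and let

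$$
M_{\mathcal I}(t)=\sum_n\frac1{1+T(t-t_n)^2},
$$

summed over the same poles. The contribution of this group is $\operatorname{Re}f^R_{\mathcal I}(t+iT^{-1/2})+O(M_{\mathcal I})$.

The imaginary part of $f^R_{\mathcal I}(t+iT^{-1/2})$ is $O(M_{\mathcal I})$. By Plancherel's theorem, the real part has the same norm in $L^2(\mathbb R)$. By part (a), only $O(T^{3/2})$ pairs of poles lie within $T^{-1/2}$ of each other. The Cauchy–Schwarz inequality then gives

$$
\sum_{\mathcal I}\int_{\mathbb R}M_{\mathcal I}^2\,dt=O(T).
$$

This group thus has a bounded second moment, and it exceeds $\epsilon s$ with probability $O(s^{-2})$.

*Poles with $s^{-2/3}<|z_n|\le1$.* By part (a), the second moment of their contribution is $O(s^{2/3}+\log^2s)$. It exceeds $\epsilon s$ with probability $O(s^{-4/3})$.

*Poles with $|z_n|\le s^{-2/3}$.* Two of them occur with probability $O(s^{-4/3})$. A single one contributes more than $s$ when $|z_n|<g(\xi_n)/(\pi\varrho s)$. This has probability

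$$
\varrho\int_{-R}^R\frac{2g(\xi)}{\pi\varrho s}\,d\xi+O(s^{-4/3})=\frac{2(1-\delta_R)}{\pi s}+O(s^{-4/3}).
$$

Letting $s\to\infty$, then $R\to\infty$, and then $\epsilon\to0$ proves part (b).

**Part (c).** Consider $\Xi(t+\zeta/\sqrt T)$ as a function of $\zeta$. Its poles are $\zeta_n=z_n\sqrt{T/t}$, with residues $\sqrt Tc_n$. For $|\xi_n|\le1$, these residues have modulus at least some $c_0>0$.

Given $\delta>0$, choose $K$ large, then $R$ large, and then $\epsilon$ small. With probability $1-O(\delta)$, the following four statements hold.

1. There is a pole $\zeta_*$ with $|\zeta_*|\le K$ and $|\xi_n|\le1$. By part (a) and Chebyshev's inequality, this fails with probability $O(1/K)$.
2. The residues with $|\xi_n|>R$ and $|\zeta_n|\le2K$ have total modulus less than $c_0/2$. This fails with probability $O(K\delta_R)$.
3. No two poles with $|\xi_n|\le R$ and $|\zeta_n|\le2K$ are closer than $\sqrt\epsilon$. By part (a), this fails with probability $O(KR^2\sqrt\epsilon)$.
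4. The sum $\sum_n\sqrt T|c_n|/(1+\zeta_n^2)$, whose mean is bounded, is at most $1/\delta$.

Evaluate the imaginary part at $\zeta_*+i\epsilon$. The pole $\zeta_*$ contributes at least $c_0/\epsilon$ in modulus. The other poles within $\sqrt\epsilon$ of it contribute at most $c_0/(2\epsilon)$, and all remaining terms contribute $O(K^2/\delta)$. For small $\epsilon$ we thus have $|\Xi|\ge1$ at this point.

The function $\log|\Xi|$ is subharmonic in the half disc $|\zeta|<3K$, $\operatorname{Im}\zeta>0$, and has only logarithmic singularities on the boundary. The harmonic measure seen from $\zeta_*+i\epsilon$ has a density that is bounded above on the boundary and bounded below on $[-K,K]$. Therefore

$$
\int_{-K}^K\log^-|\Xi|\,d\zeta\le C(K,\epsilon)\oint\log^+|\Xi|\,|d\zeta| .
$$

By Eq. (23), the right side has a bounded mean. The distribution of $t$ is asymptotically invariant under shifts by $O(T^{-1/2})$, so we may average over $\zeta\in[-K,K]$. This gives

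$$
\limsup_{T\to\infty}\operatorname{Prob}(|\Xi|<s)\le C\delta+\frac{C(\delta)}{\log(1/s)},
$$

which proves part (c). ∎

### G. Exact eigenstates

We now prove Theorem 3. For nonresonant $t$, the unperturbed level $0$ is isolated by $\hbar^5$. For $N>5$ it continues to a simple eigenvalue $E=O(V)$, and $|E+D(\hbar n)|\ge\hbar^5/2$ for all $n\ne0$.

Normalize $\psi(0)=1$. Iterating Eq. (1) expresses $\psi$ as a convergent sum over all nearest-neighbor paths that do not return to $0$. Each step carries a factor $V_j/(E+D)$. The norm of $\psi$ is $1+O(V^2\hbar^{-10})$.

The paths of length $n_\Lambda$ that end in $\Lambda$ are the directed paths to $\Lambda_0$. Setting $E=0$ in them changes each term by a relative amount $O(V\hbar^{-6})$.

Consider a path of length $n_\Lambda+j$, with $j\ge1$, that ends in $\Lambda$. Its endpoint lies within $O(j)$ of some $m\in\Lambda_0$. Append $O(j)$ steps leading to $m$. Then delete all backward steps, together with equally many forward steps in each direction. The result is a directed path $(n_i)$ to $m$, obtained by $O(j)$ insertions and deletions. Each directed path arises in this way from at most $\hbar^{-Cj}$ paths, and corresponding sites differ by $O(j)$.

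By Eqs. (3) and (17),

$$
|D(\hbar n_i)|\ge c\hbar\,d_i,\qquad d_i=\min(i,|i-i_0|).
$$

For the sites with $d_i>C'j$, where $C'$ is large, the denominators of the two paths agree up to factors $1+O(j/d_i)$. The product of these factors is at most $\hbar^{-Cj}$.

Only $O(j)$ other sites occur on either path. For them we use $|E+D|\ge\hbar^5/2$ on the original path and $|D|\le C$ on the directed path.

Altogether, the paths of length $n_\Lambda+j$ contribute at most

$$
(V\hbar^{-C})^j\max_{m\in\Lambda_0}V^m\bar A(m)
$$

to $\sum_{n\in\Lambda}|\psi(n)|$. Summing over $j$ and using Eq. (19) gives Eq. (12) for large enough $N$. ∎

### H. A solvable model

The constant in Eq. (11) can be checked in the limiting case $G_{jk}=G_0$, $\omega_1=\omega_2$. Here $G$ is singular, so this case lies just outside our assumptions. Since $D$ depends only on $|x|$, all paths have the same weight, and

$$
A(m)=\binom{|m|}{m_1}A(|m|,0)
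$$

is given exactly by Eq. (4).

The classical orbits are straight lines. With $L=|x|$, $B=2\omega_1/G_0$ and $P=x_1x_2/L^2$, one finds

$$
Z=\frac{\omega_1}{\sqrt{BP}},\qquad J_b=\frac{L(L-B)^2P}B,\qquad\Phi''=\frac L{B(L-B)P},\qquad\nu_1=\omega_1 .
$$

Moreover $k_l=tB-l$, so all rows add in phase and $\Xi\simeq1/\sin\pi tB$. Equation (10) becomes

$$
A(m)\simeq(-1)^{|m|}\,\frac\hbar{4\pi}\sqrt{\frac B{PL^2(L-B)}}\;\frac{e^{-\mathcal S/\hbar}}{\sin\pi tB},
$$

where

$$
\mathcal S=\sum_jx_j\log\frac{x_j}L+\int_0^L\log|D(y,0)|\,dy .
$$

Stirling's formula applied to the exact expression gives the same result. In the generic case the rows no longer add in phase, and the single series of peaks splits into about $\hbar^{-1/2}$ interleaved series.

## III. Summary and outlook

We have reduced the path sum for tunneling across a double resonance to classical quantities. An orbit through the junction and an orbit beyond the energy curve determine the exponent and the prefactor. The grid points near their meeting point determine the peaks and dips through the cosecant sum (9). For almost every final action in $\mathcal R_-$, the relative error of this formula tends to zero in probability. The peaks have Poissonian pair correlations, and the tail of the fluctuations does not depend on the parameters of the model.

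The results have limits. Theorems 1 and 2 concern the path formula and do not involve $V$. Their transfer to exact eigenstates is proved only for $V\le\hbar^N$, with an exponent that we have not optimized, and not at fixed coupling. We have assumed $G_{12}>0$ and final actions in $\mathcal R_-$, which leaves out the part $I_2\ge2$ of the region used in Ref. [10]. Finally, we expect $\Xi$ to have a standard Cauchy limit distribution, but we have proved only its tail. The full law would follow from Poissonian correlations of the peaks at all orders, together with equidistribution of their parities, and this remains open.

## References

1. M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).
2. O. Brodier, P. Schlagheck, and D. Ullmo, Phys. Rev. Lett. **87**, 064101 (2001); Ann. Phys. (N.Y.) **300**, 88 (2002).
3. S. Löck, A. Bäcker, R. Ketzmerick, and P. Schlagheck, Phys. Rev. Lett. **104**, 114101 (2010).
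4. J. Le Deunff, A. Mouchet, and P. Schlagheck, Phys. Rev. E **88**, 042927 (2013).
5. F. Fritzsch, A. Bäcker, R. Ketzmerick, and N. Mertig, Phys. Rev. E **95**, 020202(R) (2017).
6. A. Shudo, *Chaos and quantum tunneling*, arXiv:2604.12926.
7. M. Wilkinson, Physica D **21**, 341 (1986).
8. S. C. Creagh, J. Phys. A **27**, 4969 (1994).
9. S. Karmakar and S. Keshavamurthy, arXiv:1810.05479.
10. M. Firmbach, F. Fritzsch, R. Ketzmerick, and A. Bäcker, Phys. Rev. E **99**, 042213 (2019), arXiv:1901.02692.
11. F. Leyvraz and D. Ullmo, J. Phys. A **29**, 2529 (1996).
12. M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).
13. Ya. G. Sinai and C. Ulcigrai, Contemp. Math. **469**, 317 (2008); B. Borda, L. Frühwirth, and M. Hauke, arXiv:2308.12085.
14. S. Lester and I. Wigman, arXiv:2305.03549.
15. M. Chipot, I. Shafrir, and G. Wolansky, J. Differential Equations **140**, 59 (1997); C.-S. Lin and L. Zhang, arXiv:0903.0381 and arXiv:1302.3866.
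16. R. J. McCann, Adv. Math. **128**, 153 (1997).
17. L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946).
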